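\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\pmi}{{\bf p}_-}
\newcommand{\ppl}{{\bf p}_+}
\newcommand{\ppm}{{\bf p}_\pm}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}

\title{The Speeds and Stability of Traveling Waves\\ to a Bi-stable Hamiltonian System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study traveling fronts of the Hamiltonian system $\J u_t=u_{xx}-\nabla W(u)$ for an arbitrary smooth planar potential $W$ with two non-degenerate wells and at least quadratic growth. We prove that the speeds of the fronts that trace simple curves form an interval. Its endpoints are given by min-max formulas, and every interior speed is carried by an orbitally stable front. Throughout a range of speeds where the fronts spiral into the wells, we find infinitely many further stable fronts that are not constrained minimizers. For fronts that cross themselves the interval property can fail: such a front can travel faster than sound, and we identify the only speed at which it can do so.

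\section{Introduction}

We consider the system
\begin{equation}\label{pde}
\J u_t=u_{xx}-\nabla W(u),\qquad \J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u(x,t)\in\R^2,
\end{equation}
where $W\ge0$ vanishes at two points $\pmi$ and $\ppl$. With these wells placed on the first coordinate axis, the flow conserves the energy and the momentum
\[
H(u)=\int_\R\frac12|u'|^2+W(u),\qquad \mP(u)=-\int_\R u_2u_1'.
\]
The momentum is the signed area between the curve $u$ and the axis. A \emph{front} with speed $\nu$ is a finite energy solution $u=U(x-\nu t)$ joining the wells, so that
\begin{equation}\label{ode}
-\nu\J U'=U''-\nabla W(U),\qquad U(\pm\infty)=\ppm .
\end{equation}
We call the front \emph{simple} if $U$ is injective.

Alama, Bronsard, Contreras, Dadok and Sternberg \cite{ABCDS} obtained fronts from a degenerate isoperimetric problem, which amounts to minimizing $H$ at fixed $\mP$. Their potentials are quadratic near the wells or belong to a special analytic class, and the area is close to that of a minimizing standing wave. Dadok and Sternberg \cite{DS} treated such areas for general smooth potentials, and showed that minimizers may fail to exist for larger areas. In both papers the speed is a Lagrange multiplier and cannot be prescribed. Three questions are left open in the introduction of \cite{ABCDS}. What is the exact interval of speeds, and how is the speed related to the area? Are the fronts stable? Are there non-minimizing fronts? We answer these questions for all smooth potentials with non-degenerate wells and at least quadratic growth, with no symmetry, analyticity or spectral hypothesis. Orbital stability of \emph{standing} walls in related systems was proved in \cite{ABCP,CPP}.

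Put $F=\sqrt{2W}$. To an oriented curve $\gamma$ with Euclidean curvature $k$ and left unit normal $n$ we attach its length and its \emph{weighted curvature},
\begin{equation}\label{kappa}
E(\gamma)=\int F(\gamma)|\gamma'|,\qquad \kappa_\gamma=Fk-\nabla F\cdot n .
\end{equation}
Fronts of speed $\nu$ are curves with $\kappa_\gamma\equiv\nu$, cf. \cite{DS}. Letting $\gamma$ range over all simple curves of finite length $E$ from $\pmi$ to $\ppl$, we define
\begin{equation}\label{minmax}
\nu^+=\sup_\gamma\ \inf\kappa_\gamma,\qquad \nu^-=\inf_\gamma\ \sup\kappa_\gamma .
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{every simple front has its speed in $[\nu^-,\nu^+]$, and for every $\nu\in(\nu^-,\nu^+)$ there is an orbitally stable simple front with speed $\nu$}. Moreover
\begin{equation}\label{bounds}
0<\nu_*\le\pm\nu^\pm\le c_s .
\end{equation}
Here $\nu_*$ is the infimum of $E/|\mP|$ over closed curves, a weighted Cheeger constant, and $c_s$ is the speed of sound at the wells. The formulas \eqref{minmax} recall those for fronts of scalar reaction-diffusion equations \cite{HR}, although \eqref{pde} has no comparison principle.

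The action $H-\nu\mP$ is unbounded below when $|\nu|>\nu_*$, and most of the interval can lie in that range. As an illustration take
\[
W(p)=\frac14(|p|^2-1)^2+\frac{\alpha^2}2p_2^2,\qquad 0<\alpha<\sqrt2,
\]
for which \eqref{pde} is the parametrically driven defocusing Schr\"odinger equation. Its traveling walls and their stability were studied numerically in \cite{BWZ}. Here $c_s=\sqrt2+\alpha$, and the unit circle shows that $\nu_*\le4\alpha/\pi$. Let $\gamma$ be the lower arc, from $(-1,0)$ to $(1,0)$, of the circle centered at $(0,-s)$. On it $|p|^2-1=-2sp_2$, and \eqref{kappa} gives
\[
\kappa_\gamma=\frac{s(2-\alpha^2)+2(2s^2+\alpha^2)|p_2|}{\sqrt{(1+s^2)(2s^2+\alpha^2)}} .
\]
For $s^2=\alpha/\sqrt2$ this is at least $\sqrt2-\alpha$. By reflection, stable fronts exist at all speeds $|\nu|<\sqrt2-\alpha$, while no simple front has $|\nu|>\sqrt2+\alpha$. As $\alpha\to0$ the interval of speeds tends to $(-\sqrt2,\sqrt2)$, whereas $\nu_*\to0$.

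After some local analysis in Section 2, we show in Section 3 that a subsonic front is orbitally stable as soon as the second variation of the action is non-negative. We use the energy-momentum method \cite{GSS}. The new point is that, for planar curves, the momentum always detects a degenerate direction. In Section 4 we minimize the action for $|\nu|<\nu_*$ and identify the speed as the derivative of the isoperimetric profile. The non-crossing argument used there goes back to Morse \cite{Mo}.

Section 5 contains the main construction. From a curve with $\kappa>\nu$ we produce a front of speed $\nu$ by minimizing over integer multiplicity regions lying to the left of the curve. Minimizing over regions instead of parametrized curves is Taimanov's idea for closed magnetic geodesics on compact surfaces \cite{Tai}, recast with currents in \cite{CMP}. Here it is combined with a barrier and with a metric that degenerates at the endpoints. On the universal cover of the twice punctured plane, the same construction yields infinitely many stable non-minimizing fronts at each speed in the spiraling range, cf. Theorem \ref{multi}. Multi-bump orbits near saddle-foci are classical \cite{BS,De}. The closest precedent is \cite{KKV,KKVV}, where a fourth order action that is bounded below is minimized in homotopy classes of the twice punctured plane. Our action need not be bounded below.

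In Section 6 we turn to the speed limit. It is shown in \cite{ABCDS} that $|\nu|\le c_s$ when $W$ has no cubic terms at the wells, and the same bound is expected there in general. We prove that it holds for every $W$ apart from one resonant value of $|\nu|$, and that this exception does occur. So the set of speeds of all fronts need not be an interval, and some restriction such as simplicity is necessary in Theorem \ref{main}.

Two questions that we do not settle are when the endpoints $\nu^\pm$ are attained, and whether the stable fronts are asymptotically stable.

\section{Fronts as curves of constant weighted curvature}

\subsection{The setting}

Throughout, $W\in C^\infty(\R^2)$ satisfies:
\begin{enumerate}
\item[(H1)] $W\ge0$, and $W$ vanishes exactly at $\pmi$ and $\ppl$.
\item[(H2)] $D^2W(\ppm)$ has eigenvalues $(m_1^\pm)^2,(m_2^\pm)^2$ with $m_j^\pm>0$.
\item[(H3)] $\liminf_{|p|\to\infty}W(p)/|p|^2>0$.
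\end{enumerate}
These follow from (W1)--(W3) of \cite{ABCDS}, where $m_j=\sqrt2\lambda_j$. We set
\[
c_\pm=m_1^\pm+m_2^\pm,\qquad c_s=\min\{c_-,c_+\},\qquad \Omega=\R^2\setminus\{\pmi,\ppl\},
\]
and drop the sign $\pm$ when working at one well. After a rigid motion the wells lie on the $p_1$-axis. Then for some $c_0>0$,
\begin{equation}\label{Flow}
F(p)\ge c_0\operatorname{dist}(p,\{\pmi,\ppl\})\ge c_0|p_2| .
\end{equation}
We identify $\R^2$ with $\C$ and write $p\cdot q$ for the real inner product. Then $\J=-i$, and \eqref{ode} reads $U''-\nabla W(U)=i\nu U'$.

Let $\mX$ be the set of maps $u\in H^1_{loc}(\R;\R^2)$ with $u-\ppm\in H^1(\R_\pm)$, and let $S_\nu=H-\nu\mP$. Since
\begin{equation}\label{dP}
\delta\mP(u)v=-\int iu'\cdot v,
\end{equation}
fronts of speed $\nu$ are the critical points of $S_\nu$ in $\mX$. Along a front $|U'|^2-2W(U)$ is constant, hence zero. So $|U'|=F(U)$, and by uniqueness for the ODE, $U$ stays in $\Omega$ and $U'$ never vanishes. Any curve in $\Omega$ parametrized so that $|U'|=F(U)$ satisfies $U''-\nabla W(U)=i\kappa U'$. Also $H(u)\ge E(u)$, with equality exactly for this parametrization. Since $F$ is Lipschitz near the wells, such a parametrization takes infinite time to reach them. Thus fronts of speed $\nu$ correspond to curves in $\Omega$ from $\pmi$ to $\ppl$ with $\kappa\equiv\nu$ and $E<\infty$.

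Reversing a curve changes the signs of $\kappa$ and $\mP$. Statements about negative speeds therefore follow from those about positive speeds by exchanging the names of the wells.

The second variation of $S_\nu$ at a front $U$ is
\[
Q(v)=\int|v'|^2+\nu\, iv'\cdot v+v\cdot D^2W(U)v,\qquad v\in H^1(\R;\R^2),
\]
with associated operator $Lv=-v''+i\nu v'+D^2W(U)v$. We call $U$ \emph{semistable} if $Q\ge0$. Let $Q_\pm$ be the forms obtained by replacing $U$ with $\ppm$. The Fourier symbol of each is a Hermitian matrix with positive diagonal and with determinant
\begin{equation}\label{det}
(\xi^2+m_1^2)(\xi^2+m_2^2)-\nu^2\xi^2=(\xi^2-m_1m_2)^2+(c^2-\nu^2)\xi^2 .
\end{equation}
If $|\nu|<c_s$, then both forms are coercive on $H^1$. Both wells are then hyperbolic equilibria of \eqref{ode}, so fronts approach them exponentially. If $|\nu|>c_s$, one of the forms takes negative values. Translating test functions to $\pm\infty$, we conclude that
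\begin{equation}\label{sonic}
\text{every semistable front has }|\nu|\le c_s .
\end{equation}

\subsection{The behavior near a well}

Place one well at the origin. Let $\Lambda=D^2W(0)^{1/2}$ and $h(p)=\frac12p\cdot\Lambda p$, and let $\theta$ be the polar angle measured from the eigenvector for $m_1$. Any regular curve near the well can be parametrized so that
\[
p'=e^{i\phi}\Lambda p
\]
for an angle function $\phi$. The curves with constant $\phi$ are the one-well minimizers of \cite{ABCDS}. We claim that
\begin{equation}\label{local}
\begin{gathered}
h'=|\Lambda p|^2\cos\phi,\qquad \theta'=\frac c2\sin\phi+\frac{m_1-m_2}2\sin(\phi-2\theta),\\
\kappa=\phi'+c\sin\phi+O(|p|)(1+|\phi'|).
\end{gathered}
\end{equation}
The first two formulas are direct computations. For the third, note that $\Lambda-\frac c2$ anticommutes with $i$, so $e^{i\phi}\Lambda e^{i\phi}-\Lambda=ic\sin\phi\,e^{i\phi}$. Hence $p''-\Lambda^2p=i(\phi'+c\sin\phi)p'$, which is the formula without error term for the weight $F_0=|\Lambda p|$. The general case follows from $F=F_0(1+O(|p|))$ and $\nabla F=\nabla F_0+O(|p|)$. We note in particular that
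\begin{equation}\label{theta}
2\theta'\ge c\sin\phi-|m_1-m_2| .
\end{equation}

\begin{lemma}\label{well}
Let $0<\nu<c$ and $\phi_\nu=\arcsin(\nu/c)$. If $r_0$ is small, then curves with $\kappa\equiv\nu$ in $\{0<h\le r_0\}$ have the following properties.
\begin{enumerate}
\item[(a)] Every critical point of $h$ along the curve is a strict local minimum.
\item[(b)] On an incoming tail, meaning one that tends to the well in forward time, $\phi\to\pi-\phi_\nu$ modulo $2\pi$. On an outgoing tail, $\phi\to\phi_\nu$ in backward time. If $\nu>|m_1-m_2|$, then as $h\to0$ we have $\theta\to+\infty$ on an incoming tail and $\theta\to-\infty$ on an outgoing tail.
\item[(c)] Let $\nu>|m_1-m_2|$. A curve that starts and ends on $\{h=r_0\}$ and passes sufficiently close to the well contains a closed loop winding once around the well.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{local}, $\phi'=\nu-c\sin\phi+O(|p|)$. Where $\cos\phi=0$ we have $(\cos\phi)'\ge c-\nu-O(|p|)>0$, which gives (a).

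On the circle, the vector field $\nu-c\sin\phi$ has an attracting zero $\phi_\nu$ and a repelling zero $\pi-\phi_\nu$. Fix a small $\delta>0$. While $|p|$ is small enough, $\phi$ cannot enter the $\delta$-neighborhood of the repelling zero or leave that of the attracting zero, and between the two it moves at a definite rate. A tail takes infinite time, because $|p'|\le C|p|$. So along a tail $\phi$ converges to one of the zeros, and the sign of $h'$ tells which. With \eqref{theta} this proves (b).

For (c), choose $\delta$ so that $\theta'\ge\delta$ in both neighborhoods. The angle $\phi$ spends a bounded time outside them, while the duration of the passage tends to infinity as the curve comes closer to the well. So $\theta$ increases by more than $2\pi$. By (a), $h$ first decreases and then increases. The increment of $\theta$ between the two times at which $h=r$ depends continuously on $r$ and vanishes at the minimum of $h$. It therefore equals $2\pi$ for some $r$, and then the two points coincide.
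\end{proof}

\section{Orbital stability without non-degeneracy}

For a front $U$ and $u\in\mX$, let $d_U(u)=\inf_s\|u-U(\cdot-s)\|_{H^1}$. We say that $U$ is \emph{orbitally stable} if there are $\delta,C>0$ with the following property: whenever $d_U(u_0)<\delta$, the solution of \eqref{pde} with initial value $u_0$ is global and
\[
\sup_{t\in\R}d_U(u(t))\le C\,d_U(u_0).
\]

\begin{thm}\label{stable}
Every semistable front with $|\nu|<c_s$ is orbitally stable.
\end{thm}

\begin{proof}
1. The kernel of $L$. By the equation, $U'$ belongs to every $H^j(\R)$, and $LU'=0$. Suppose that $v\in H^1$ solves $Lv=0$ and that $iU'(y_0)\cdot v(y_0)=0$ for some $y_0$. After subtracting a multiple of $U'$ we have $v(y_0)=0$. Then $\tilde v=v\,1_{(-\infty,y_0)}$ lies in $H^1$, and integration by parts gives $Q(\tilde v)=0$. Since $Q\ge0$, it follows that $L\tilde v=0$. As $\tilde v$ vanishes on a half-line, it vanishes identically, and so does $v$.

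Thus if $v\in\ker L$ is not a multiple of $U'$, the function $iU'\cdot v$ has no zeros. By \eqref{dP},
\begin{equation}\label{kernel}
\ker L\cap\ker\delta\mP(U)=\R U' .
\end{equation}

2. Coercivity. We claim that for some $c_1>0$,
\begin{equation}\label{coer}
Q(v)+(\delta\mP(U)v)^2\ge c_1\|v\|_{H^1}^2\quad\text{whenever }(v,U')_{H^1}=0 .
\end{equation}
Choose smooth $\chi_\pm$ with $\chi_-^2+\chi_+^2=1$ and $\chi_\pm=1$ near $\pm\infty$. Then
\[
Q(v)=Q_-(\chi_-v)+Q_+(\chi_+v)+\int v\cdot Kv,
\]
where the matrix $K(y)$ tends to zero as $|y|\to\infty$. So $Q$ is the sum of a coercive form and a weakly continuous one. If \eqref{coer} failed, there would be unit vectors $v_j\rightharpoonup v$, orthogonal to $U'$, with $Q(v_j)\to0$ and $\delta\mP(U)v_j\to0$. The decomposition shows that $v\ne0$ and $Q(v)=0$. Hence $Lv=0$, which contradicts \eqref{kernel}.

3. The flow. For $u=U+v$, equation \eqref{pde} becomes
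\[
iv_t+v_{xx}=\nabla W(U+v)-U''.
\]
The right side is Lipschitz on bounded subsets of $H^1$ and of $H^2$. The usual contraction argument gives a unique local solution in $H^1$, with continuous dependence, persistence of $H^2$ regularity, and an existence time depending only on $\|v(0)\|_{H^1}$. Both $H$ and $\mP$ are conserved, by direct differentiation for $H^2$ data and by approximation in general. Hence so is the translation invariant functional
\[
V(u)=S_\nu(u)-S_\nu(U)+\tfrac12(\mP(u)-\mP(U))^2 .
\]
The infimum defining $d_U(u)$ is attained at some $s$, and $v=u(\cdot+s)-U$ is orthogonal to $U'$ in $H^1$. For small $v$,
\[
V(u)=\tfrac12Q(v)+\tfrac12(\delta\mP(U)v)^2+O(\|v\|_{H^1}^3).
\]
By \eqref{coer}, $V(u)$ is comparable to $d_U(u)^2$ when $d_U(u)$ is small. Since $d_U(u(t))$ is continuous in $t$, the stability estimate holds as long as the solution exists. Restarting the local theory from the nearest translate of $U$ shows that the solution is global.
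\end{proof}

\begin{rmrk}
The theorem applies to the fronts in Section 4.2 of \cite{ABCDS}, once their area is close enough to that of a minimizing standing wave. There it is assumed that $\ker L=\R U'$ at every such wave. By the compactness lemma of that section, the fronts approach a minimizing standing wave in $H^1$, up to translations and subsequences, and then $\nu\to0$. So $Q$ is positive on a hyperplane transverse to its null vector $U'$, and they are semistable.
\end{rmrk}

\begin{rmrk}
There is no transverse instability. Consider \eqref{pde} with the full Laplacian on $\R\times\mathbb T^{n-1}$, with $n\le3$ and arbitrary periods, and assume $|D^3W|\le C(1+|p|^3)$. A transverse Fourier mode $\xi\neq0$ contributes the coercive form $Q+|\xi|^2\|\cdot\|_{L^2}^2$, so \eqref{coer} persists. The stability estimate then holds for every solution that is continuous in $U+H^1$ and conserves energy and momentum.
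\end{rmrk}

\section{Minimizing fronts: speed versus area}

Define
\[
\nu_*=\inf\frac{E(\gamma)}{|\mP(\gamma)|},\qquad \sigma(\nu)=\inf_{\mX}S_\nu,\qquad \mu(A)=\inf\{H(u):u\in\mX,\ \mP(u)=A\},
\]
where $\gamma$ ranges over closed rectifiable curves with $\mP(\gamma)\ne0$. By \eqref{Flow}, $\nu_*\ge c_0>0$. This constant plays the role of Ma\~n\'e's critical value, cf. \cite{CMP}. The problem defining $\mu(A)$ is the isoperimetric problem of \cite{ABCDS,DS}, written in terms of $H$.

\begin{thm}\label{minimizers}
We have $\nu_*\le c_s$, and $\sigma(\nu)=-\infty$ for $|\nu|>\nu_*$. For $|\nu|<\nu_*$ the following hold.
\begin{enumerate}
\item[(i)] The infimum $\sigma(\nu)$ is attained. Every minimizer is a simple, orbitally stable front.
\item[(ii)] If $U$ is a minimizer and $A=\mP(U)$, then up to translation $U$ is the only minimizer for $\mu(A)$. The function $\mu$ is differentiable at $A$, and $\mu'(A)=\nu$.
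\item[(iii)] The area of the minimizers increases strictly with $\nu$. For all but countably many $\nu$ the minimizer is unique up to translation, and $A=-\sigma'(\nu)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $|\nu|>\nu_*$, there is a closed curve in $\Omega$ with $E-\nu\mP<0$. Paths that run around it many times show that $\sigma(\nu)=-\infty$.

(i) Let $|\nu|<\nu_*$ and $\e=1-|\nu|/\nu_*$. Closed curves satisfy
\begin{equation}\label{loops}
S_\nu\ge E-\nu\mP\ge\e E,\qquad S_\nu\ge\e H,
\end{equation}
and by approximation so do finite energy paths that begin and end at the same well. Closing up $u\in\mX$ with the segment between the wells, we get $S_\nu(u)\ge\e H(u)-C$. For wells $q,q'$, let $\rho(q,q')$ be the infimum of $S_\nu$ over finite energy paths from $q$ to $q'$. Then $\rho(\pmi,\ppl)=\sigma(\nu)$, and \eqref{loops} gives
\begin{equation}\label{cycle}
\rho(q,q)=0,\qquad \rho(\pmi,\ppl)+\rho(\ppl,\pmi)>0 .
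\end{equation}

Take a minimizing sequence, translated so that $u_j(0)$ is equidistant from the wells. It has bounded energy and, by \eqref{Flow}, is uniformly bounded. A subsequence converges locally uniformly and weakly in $H^1_{loc}$ to a non-constant map $u$ of finite energy, which tends to wells $q_\pm$ at $\pm\infty$. Cut $u_j$ at $\pm R$, and join the cut ends of the outer pieces to $q_\pm$ by linear interpolation over unit intervals. The cost of this tends to zero as $j\to\infty$ and then $R\to\infty$. On $[-R,R]$ the energy is lower semicontinuous and $\mP$ is continuous. Therefore
\[
\sigma(\nu)\ge\rho(\pmi,q_-)+S_\nu(u)+\rho(q_+,\ppl).
\]
The case $q_-=q_+$ is excluded by \eqref{loops}, and the case $(q_-,q_+)=(\ppl,\pmi)$ by \eqref{cycle}. So $u\in\mX$, and $u$ is a minimizer.

Every minimizer is a semistable front. It is simple, since removing a loop would lower $S_\nu$ by \eqref{loops}. From \eqref{sonic} we get $|\nu|\le c_s$ for all $|\nu|<\nu_*$. Hence $\nu_*\le c_s$, and Theorem \ref{stable} applies.

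(ii) Let $U_1,U_2$ be minimizers of $S_\nu$ that are not translates of each other. Suppose they meet, say $U_1(0)=U_2(0)$ after translation. Exchanging their halves gives two maps with total action $2\sigma(\nu)$. Both are minimizers and so solve \eqref{ode}, which forces $U_1=U_2$. Thus $U_1$ and $U_2$ are disjoint, and together with the wells they form a rectifiable Jordan curve. The area it encloses is $|\mP(U_1)-\mP(U_2)|$, so $\mP(U_1)\ne\mP(U_2)$. Any minimizer for $\mu(A)$ also minimizes $S_\nu$, so it is a translate of $U$.

For every $A'$ we have $\mu(A')\ge\mu(A)+\nu(A'-A)$. Testing with $U+tv$, where $\delta\mP(U)v\ne0$, gives the reverse inequality up to $O(|A'-A|^2)$. Hence $\mu'(A)=\nu$.

(iii) Let $U_j$ minimize $S_{\nu_j}$, with $\nu_1<\nu_2$. Adding the two minimality inequalities gives $\mP(U_1)\le\mP(U_2)$. Equality would make $U_1$ a front with two different speeds, which is impossible. Finally, $\sigma$ is concave, so it is differentiable outside a countable set. At a point of differentiability every minimizer has area $-\sigma'(\nu)$, and uniqueness follows from (ii).
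\end{proof}

\section{The interval of speeds}

\subsection{Fronts from barriers}

Let $M$ be either $\Omega$ or its universal cover. We pull back to $M$ the Euclidean metric, the orientation and the function $F$. Fix a small $r_0$. A \emph{cusp} is a connected component of the preimage in $M$ of one of the two punctured neighborhoods $\{0<h<r_0\}$ of the wells. If $M=\Omega$ there are two cusps. In the universal cover each cusp has coordinates $(h,\theta)\in(0,r_0)\times\R$, and its area element is comparable to $dh\,d\theta$. An end of a curve \emph{tends to} a cusp if it eventually stays there and $h\to0$ along it.

An \emph{arc} is an injective regular curve $\Gamma:\R\to M$, of class $C^1$ and locally piecewise $C^2$, with $E(\Gamma)<\infty$, which runs from a cusp $a_-$ over $\pmi$ to a cusp $a_+$ over $\ppl$. The curves $\gamma$ in \eqref{minmax} are by definition the arcs in $\Omega$.

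We use standard facts about sets of finite perimeter \cite{Ma}, and the planar case of Tamanini's regularity theorem \cite{Tam}. It says the following. Suppose that $\Per(G;B_\rho)\le\Per(G';B_\rho)+C\rho^2$ for all small discs $B_\rho$ in an open subset of the plane and all $G'$ with $G\triangle G'\Subset B_\rho$. Then, after a change on a null set, $G$ has a $C^1$ boundary in that open set.

\begin{prop}\label{barrier}
Let $\nu>0$, and let $\Gamma$ be an arc in $M$ with $\inf\kappa_\Gamma>\nu$.
\begin{enumerate}
\item[(i)] If $M=\Omega$, there is a simple semistable front of speed $\nu$.
\item[(ii)] If $M$ is the universal cover and $\max_\pm|m_1^\pm-m_2^\pm|<\nu<c_s$, there is a semistable front of speed $\nu$ with a lift that runs from $a_-$ to $a_+$ inside the component of $M\setminus\Gamma$ to the left of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The variational problem. For an oriented curve $\eta$, let $[\eta]$ be the vector measure $n\,d\mathcal H^1$ on $\eta$, where $n$ is the left normal. We minimize
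\[
\Phi(T)=\int_MF\,d\big|[\Gamma]-\nabla T\big|+\nu\int_MT
\]
over all $T\in BV_{loc}(M)$ with values in $\{0,1,2,\dots\}$. Both terms are non-negative, and $\Phi(0)=E(\Gamma)$ is finite. As $F$ is bounded below on compact subsets of $M$, a minimizing sequence is bounded in $BV_{loc}$. By compactness and lower semicontinuity there is a minimizer $T$, and $T\in L^1(M)$.

\medskip
2. Regularity. Let $B\Subset M$ be a small disc which either misses $\Gamma$ or meets it in a graph. Let $D$ be the part of $B$ to the left of $\Gamma$, with $D=\emptyset$ in the first case. In $B$ we have
\[
[\Gamma]-\nabla T=\nabla w,\qquad w=1_D-T\le1_D .
\]
Put $G_j=\{w\ge j\}$ for integers $j\le1$, so that $G_1\subset D$. Let
\[
\mF(G)=\int_{B\cap\partial^*G}F\,d\mathcal H^1-\nu|G\cap B| .
\]
Suppose $G'\triangle G_j\Subset B$, and if $j=1$ suppose also $G'\subset D$. Then $w'=w-1_{G_j}+1_{G'}$ still satisfies $w'\le1_D$, so it defines a competitor for $T$. The coarea formula and the triangle inequality give $\mF(G_j)\le\mF(G')$.

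The restriction $G'\subset D$ can be dropped. Extend the outer unit normal of the graph $\partial D$ to a Lipschitz field $Z$ that is constant in the vertical direction. On $\Gamma$ we have $\dv(FZ)=\kappa_\Gamma$, so $\dv(FZ)>\nu$ almost everywhere in $B$ if $B$ is small. The divergence theorem gives $\mF(G'\cup D)\ge\mF(D)$. Together with
\[
\mF(G'\cap D)+\mF(G'\cup D)\le\mF(G')+\mF(D),
\]
this yields $\mF(G')\ge\mF(G'\cap D)\ge\mF(G_1)$.

So every non-empty $G_j$ minimizes $\mF$ under compactly supported changes. Comparison with $G_j\setminus B_\rho$ gives $\Per(G_j;B_\rho)\le C\rho$. Since $F$ is Lipschitz and bounded below in $B$, Tamanini's condition follows. Hence $\partial G_j$ is $C^1$. By the Euler--Lagrange equation it is smooth and has $\kappa\equiv\nu$, when oriented with $G_j$ on its left.

These curves have bounded Euclidean curvature and finite total length, so only finitely many of them meet any smaller disc. The sets $G_j$ are nested. If two of their boundaries meet, they are tangent with the same orientation, and so they coincide near that point by uniqueness for the ODE. Moreover,
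\begin{equation}\label{notouch}
\partial G_1\cap\Gamma\cap B=\emptyset .
\end{equation}
Indeed, at a contact point the inclusion $G_1\subset D$ would be incompatible with $\kappa_\Gamma>\nu=\kappa_{\partial G_1}$.

Putting the discs together, we obtain
\begin{equation}\label{decomp}
[\Gamma]-\nabla T=\sum_l[\eta_l],\qquad \sum_lE(\eta_l)\le E(\Gamma).
\end{equation}
Here the $\eta_l$ are a locally finite family of embedded closed curves and properly embedded lines, each with $\kappa\equiv\nu$. Any two are disjoint or are the same oriented curve.

We also note that each point of $\eta_l$ has a neighborhood in which
\begin{equation}\label{room}
T\ge1\quad\text{on the right side of }\eta_l .
\end{equation}
Locally $\eta_l$ is part of some $\partial G_j$, and $w\le j-1$ on its right. If $j\le0$, then \eqref{room} is immediate. If $j=1$, it holds because the point is interior to $D$, by \eqref{notouch}.

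\medskip
3. A chain from $a_-$ to $a_+$. Each end of a line $\eta_l$ has finite length $E$. By \eqref{Flow} its projection converges in $\R^2$. The limit is a well, because $\eta_l$ is proper in $M$. So each end tends to a cusp. A line joining two different cusps has $E$ bounded below, so there are finitely many such lines.

Fix a cusp $b$. Let $f$ vanish outside $b$ and be a smooth function of $h$ in $b$, equal to $1$ near $h=0$ and to $0$ near $h=r_0$. The field $Y=i\nabla f$ is bounded and divergence free, and $\int Y\cdot d[\eta]=\int_\eta df$. The measure $\nabla T$ is finite on the support of $Y$, and
\[
\int Y\cdot d\nabla T=0 .
\]
This is clear if $M=\Omega$. In the universal cover, insert a cutoff $\chi(\theta/R)$ and integrate by parts; the error is $O(\|T\|_{L^1}/R)$. Now \eqref{decomp} gives $\sum_l\int_{\eta_l}df=\int_\Gamma df$.

Regard the lines that join different cusps as the edges of a finite directed graph. We have shown that the number of edges arriving at $b$, minus the number leaving it, is $1$ for $b=a_+$, is $-1$ for $b=a_-$, and is $0$ otherwise. So there is a directed path from $a_-$ to $a_+$ with no repeated cusp. If $M=\Omega$, this path is a single line, which is a simple front.

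\medskip
4. Semistability. Suppose that $\eta=\eta_l$ projects to a front $U$, and let $v\in C_c^\infty(\R;\R^2)$. For small $t$, the lift $\eta^t$ of $U+tv$ is a normal graph over $\eta$ that differs from $\eta$ on a compact part. Define $T^t$ by adding $1$ to $T$ where $\eta$ has moved to its left, and subtracting $1$ where it has moved to its right. By \eqref{room}, $T^t\ge0$. Also
\[
[\Gamma]-\nabla T^t=[\Gamma]-\nabla T-[\eta]+[\eta^t],\qquad \int(T^t-T)=\mP(U)-\mP(U+tv).
\]
There is no cancellation in the sum \eqref{decomp}. Therefore
\[
0\le\Phi(T^t)-\Phi(T)\le(E-\nu\mP)(U+tv)-(E-\nu\mP)(U)\le S_\nu(U+tv)-S_\nu(U).
\]
Thus $Q(v)\ge0$, and by density $U$ is semistable. This proves (i).

\medskip
5. The chain does not break. Assume the hypotheses of (ii), with $r_0$ as in Lemma \ref{well}. Now $\Gamma$ separates $M$, so its left side $D$, the function $w$ and the set $G_1$ are defined globally. Replacing $T$ by $1_{D\setminus G_1}\le T$ replaces $w$ by $1_{G_1}$, and this lowers $\Phi$ unless it changes nothing. So all the $\eta_l$ lie in $\partial G_1$, and hence in $D$ by \eqref{notouch}.

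It remains to show that no $\eta_l$ has an end tending to a cusp $b\ne a_\pm$. By Lemma \ref{well}(a), every component of $\eta_l\cap b$ reaches the level $h=r_0$. Since the total length is finite, only finitely many components reach $h\le r_0/2$. So for small $r$ the line $\{h=r\}$ in $b$ misses $\Gamma$ and meets the $\eta_l$ only in finitely many incoming and outgoing tails. It meets each tail once, transversally, at an angle $\theta_j(r)$.

As $\theta$ increases along this line, $T$ jumps by $+1$ at an incoming tail and by $-1$ at an outgoing one. It vanishes for large $|\theta|$, because $T\in L^1$. Therefore
\[
0\le\int_\R T(r,\theta)\,d\theta=\sum_{\rm outgoing}\theta_j(r)-\sum_{\rm incoming}\theta_j(r).
\]
If there were any tail, the right side would tend to $-\infty$ as $r\to0$, by Lemma \ref{well}(b). So there is none, and the path found in Step 3 is a single line from $a_-$ to $a_+$. Its projection is a front, which is semistable by Step 4.
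\end{proof}

\subsection{The speeds of simple fronts}

We can now prove the main result.

\begin{thm}\label{main}
Assume (H1)--(H3), and define $\nu^\pm$ by \eqref{minmax}. Then $0<\nu_*\le\pm\nu^\pm\le c_s$. Every simple front has its speed in $[\nu^-,\nu^+]$. For every $\nu\in(\nu^-,\nu^+)$ there is a simple front of speed $\nu$ that is orbitally stable.
\end{thm}

\begin{proof}
A simple front of speed $\nu$ is an arc with $\kappa\equiv\nu$, so $\nu^-\le\nu\le\nu^+$. Theorem \ref{minimizers} then gives $\pm\nu^\pm\ge\nu_*$, and it also provides the front for $\nu=0$.

If $0<\nu<\nu^+$, there is an arc with $\inf\kappa>\nu$, and Proposition \ref{barrier}(i) gives a simple semistable front of speed $\nu$. By \eqref{sonic}, $\nu\le c_s$ for every such $\nu$. Hence $\nu^+\le c_s$, so in fact $\nu<c_s$, and Theorem \ref{stable} applies. Negative speeds follow by exchanging the wells.
\end{proof}

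\begin{rmrk}
Both inequalities $\nu_*\le\nu^+\le c_s$ can be equalities, and both can be strict. The example in the introduction has $\nu_*<\nu^+$ for small $\alpha$. For the other cases fix $\beta>0$. Choose $\psi\in C_c^\infty(\R^2)$ so that $X=\frac\beta2p+i\nabla\psi$ equals $\frac\beta2(p-\ppm)$ on disjoint discs $B_\pm$ about the wells. Let $W$ be any potential with $F\ge|X|$ that is radial in $B_-$ and has $F=|X|$ on some concentric circle in $B_-$. Since $\dv X=\beta$, we have $\nu_*\ge\beta$. Taking $\pmi$ as origin, every front satisfies $iU\cdot U'=\frac\nu2|U|^2$ until it leaves $B_-$. On that circle this gives $|\nu|\le\beta$. So $\pm\nu^\pm=\nu_*=\beta$, and there is no front of any kind with $|\nu|>\beta$. Yet $c_s$ can be given any value in $[\beta,\infty)$. In particular, the quadratic parts of $W$ at the wells do not determine the range of speeds.
\end{rmrk}

\subsection{Stable fronts that do not minimize}

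For $|m_1-m_2|<|\nu|<c$ a well is a saddle-focus of \eqref{ode}, and fronts spiral into it. The next theorem concerns this range. When both Hessians are multiples of the identity, it covers in particular every speed with $0<|\nu|<\nu_*$.

\begin{thm}\label{multi}
Suppose that
\[
\max_\pm|m_1^\pm-m_2^\pm|<|\nu|<\min\{\nu^+,-\nu^-\}.
\]
For every integer $j\ge1$ and every $\e>0$ there are an orbitally stable front $U$ of speed $\nu$ and points $y_1<\dots<y_{2j}$ such that
\[
|U(y_l)-\ppl|<\e\ \text{ for odd }l,\qquad |U(y_l)-\pmi|<\e\ \text{ for even }l .
\]
If $\e$ is small, $U$ does not minimize $H$ among maps in $\mX$ with the same area. In particular there are infinitely many geometrically distinct, stable, non-minimizing fronts of speed $\nu$.
\end{thm}

\begin{proof}
We may take $\nu>0$. Fix $\nu_1$ with $\nu<\nu_1<\min\{\nu^+,-\nu^-\}$. Theorem \ref{main} gives two simple curves with $\kappa\equiv\nu_1$, namely $\gamma_+$ from $\pmi$ to $\ppl$ and $\gamma_-$ from $\ppl$ to $\pmi$. Take $r_0$ so small that these curves meet the neighborhoods $\{h\le r_0\}$ only in their tails. By Lemma \ref{well} and \eqref{theta}, we may assume that $h$ is strictly monotone and $\theta$ is strictly increasing on each tail.

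Let $M$ be the universal cover. We recall that $M$ is conformally the unit disc. The stabilizer of a cusp in the deck group is generated by a parabolic map, which acts on the cusp by $\theta\mapsto\theta+2\pi$. Different cusps give different fixed points on the unit circle, and a curve tending to a cusp converges to the corresponding point.

\medskip
1. Turns. At each well choose $\phi_0\in(0,\pi/2)$ and $\delta>0$ with
\[
\nu+\delta<c\sin\phi_0<\nu_1 .
\]
Let $\phi(t)$ decrease at the rate $\delta$ from $\pi-\phi_0$ to $\phi_0$. A \emph{turn} is a solution of the linear equation $p'=e^{i\phi(t)}\Lambda p$ on this fixed time interval. Along a turn $|p|$ stays comparable to its initial value. By \eqref{local} and \eqref{theta}, a turn that starts close enough to the well has $\inf\kappa>\nu$, and $\theta$ is strictly increasing along it.

\medskip
2. The barrier. We start from a lift of $\gamma_+$ and extend it $2j$ times. Suppose that $\Gamma'$ is an injective curve in $M$ with $\inf\kappa>\nu$ that visits finitely many cusps. Suppose it ends in a cusp $b$, and meets $b$ only in the incoming tail of a lift of $\gamma_\pm$. Let $\tilde\gamma$ be a lift of $\gamma_\mp$ starting from $b$, with outgoing tail $\theta=\theta_{out}(h)$. Let $\tau$ be the deck transformation that adds $2\pi$ to $\theta$ in $b$.

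Start a turn at the point of the incoming tail where $h=r$, and call its endpoint $(h^*(r),\theta^*(r))$. As $r\to0$ we have $h^*\to0$ and $\theta^*\to+\infty$. So the continuous function $\theta^*(r)-\theta_{out}(h^*(r))$ tends to $+\infty$. For each large integer $N$ it equals $2\pi N$ at some $r_N$, with $r_N\to0$. We follow $\Gamma'$ down to $h=r_N$, then the turn, and then $\tau^N\tilde\gamma$ from the endpoint of the turn.

At the first junction $\phi$ jumps from nearly $\pi-\phi_{\nu_1}$ to $\pi-\phi_0$. At the second it jumps from $\phi_0$ to nearly $\phi_{\nu_1}$. Since $\phi_0<\phi_{\nu_1}$, both corners turn left, through angles less than $\pi$. We round them off with tiny circular arcs, on which $\kappa$ is large and $\theta$ still increases. The new curve has $\inf\kappa>\nu$.

For large $N$ it is also injective. Inside $b$ this holds because $\theta$ is strictly increasing. The part of $\tau^N\tilde\gamma$ outside the cusps is the image under $\tau^N$ of a fixed compact set, so for large $N$ it misses the compact part of $\Gamma'$ outside the cusps. The terminal cusps of the curves $\tau^N\tilde\gamma$ are all different, so for large $N$ the terminal cusp is one that $\Gamma'$ has not visited.

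After $2j$ steps we have an arc $\Gamma$ from $a_-$ to $a_+$ with $\inf\kappa_\Gamma>\nu$. It passes in order through further distinct cusps $b_1,\dots,b_{2j}$, lying alternately over $\ppl$ and $\pmi$. In each $b_l$ it comes within $\e$ of the well, and $\theta$ increases strictly along $\Gamma\cap b_l$.

\medskip
3. The front. Proposition \ref{barrier}(ii) gives a semistable front $U$ whose lift runs from $a_-$ to $a_+$ in the left side $D$ of $\Gamma$. It is orbitally stable by Theorem \ref{stable}.

From a point of $\Gamma\cap b_l$ within $\e$ of the well, draw the radial segment $R_l$ toward the well. Since $\theta$ increases along $\Gamma\cap b_l$, this segment leaves $\Gamma$ to the left and never meets it again. In the disc model, $D$ is a Jordan domain and $R_l$ is a cross-cut of $D$. It joins a point of $\Gamma$ to a point of the unit circle different from $a_\pm$, and so it separates $a_-$ from $a_+$. The cross-cuts are disjoint and start from $\Gamma$ in the order of their indices. The lift of $U$ must therefore meet them in this order, which gives the points $y_l$.

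\medskip
4. The front is not a minimizer. For small $\e$, Lemma \ref{well}(c) gives a loop $U|_{[s_1,s_2]}$ near $\ppl$, with $s_2<y_2$, that winds once around $\ppl$. The point $U(y_2)$ lies in the unbounded component of the complement of this loop, while $U(+\infty)=\ppl$. So $U(s_3)$ lies on the loop for some $s_3>y_2$.

Cut the loop out of $U$ and reinsert it at the point $U(s_3)$, keeping the parametrization of each piece. The resulting map $\tilde U\in\mX$ has the same energy and area as $U$, and it equals $U$ on $(-\infty,s_1]$. If $U$ were a constrained minimizer, then $\tilde U$ would be one too, and so $\tilde U$ would be a smooth solution of \eqref{ode} for some speed. Its derivatives from the left and right at $s_1$ are $U'(s_1)$ and $U'(s_2)$. These would agree, making $U$ periodic, which is absurd.

Finally, a single front alternates only finitely often between small neighborhoods of the wells. Letting $j$ grow gives infinitely many distinct fronts.
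\end{proof}

\section{Fronts faster than sound}

By Theorem \ref{main}, no simple front is supersonic. For general fronts, Section 4.3 of \cite{ABCDS} proves $|\nu|\le c_s$ when $W$ has no cubic terms at the wells. We now remove that hypothesis and find one exception. It comes from a $2:1$ resonance. That resonances can produce orbits asymptotic to an elliptic equilibrium is known, see \cite{BN}. We construct the orbit we need directly.

\begin{thm}\label{limit}
(i) If there is a front of speed $\nu$, then at each of the two wells
\[
|\nu|\le c_\pm\qquad\text{or}\qquad \nu^2=c_\pm^2+\tfrac12m_1^\pm m_2^\pm .
\]
(ii) There is a potential satisfying (H1)--(H3), with all $m_j^\pm=\sqrt2$ and so $c_s=2\sqrt2$, that has a front of speed $3$. For this potential the set of speeds of fronts is not an interval.
\end{thm}

\begin{proof}
(i) Place the well at the origin and suppose $|\nu|>c$. Along the corresponding tail, $Z=(U,U')$ is square integrable, tends to zero and never vanishes. It solves a smooth system $Z'=A_0Z+O(|Z|^2)$. By \eqref{det}, the eigenvalues of $A_0$ are $\pm i\omega_1,\pm i\omega_2$, where $0<\omega_1<\omega_2$ and
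\[
\omega_1\omega_2=m_1m_2,\qquad (\omega_2-\omega_1)^2=\nu^2-c^2 .
\]
Thus $\omega_2=2\omega_1$ exactly when $\nu^2=c^2+\frac12m_1m_2$.

In every other case, no eigenvalue is the sum of two eigenvalues, equal or not. A Poincar\'e transformation $\tilde Z=Z+O(|Z|^2)$ then removes the quadratic terms, so that $\tilde Z'=A_0\tilde Z+O(|\tilde Z|^3)$. In a Euclidean norm for which $A_0$ is skew, $|(\log|\tilde Z|)'|\le C|\tilde Z|^2$. The right side is integrable, so $\tilde Z$ cannot tend to zero. This is a contradiction.

\medskip
(ii) 1. A decaying half-orbit. For the local potential $|z|^2(1+\operatorname{Re}z)$ and $\nu=3$, the equation is
\begin{equation}\label{res}
z''-3iz'-2z=g(z),\qquad g(z)=z^2+2|z|^2 .
\end{equation}
Write $z=ae^{iy}+be^{2iy}$ and $z'=iae^{iy}+2ibe^{2iy}$. Then \eqref{res} becomes
\[
a'=ie^{-iy}g(z),\qquad b'=-ie^{-2iy}g(z).
\]
The right side is a real quadratic map of $(a,b)$, periodic in $y$, with mean value $q(a,b)=(2i\bar ab,-ia^2)$. Let $K(y,\cdot)$ be a periodic primitive of its oscillating part. The substitution $(a,b)=\zeta+K(y,\zeta)$ gives
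\[
\zeta'=q(\zeta)+R(y,\zeta),\qquad |R|\le C|\zeta|^3,\quad |D_\zeta R|\le C|\zeta|^2,
\]
for small $\zeta$, uniformly in $y$. The point $\zeta_0=(1/\sqrt2,\,i/2)$ satisfies $q(\zeta_0)=-\zeta_0$. Setting $\zeta=(\zeta_0+w)/y$ and $s=\log y$, we obtain
\[
w_s=A_1w+q(w)+\tilde R(s,w),\qquad A_1=I+Dq(\zeta_0),
\]
where $\tilde R$ and $D_w\tilde R$ are $O(e^{-s})$ for $|w|\le1$.

Choose $\delta\in(0,1)$ so that $-\delta$ is not the real part of an eigenvalue of $A_1$. Give the continuous functions on $[s_0,\infty)$ the norm $\sup e^{\delta s}|w(s)|$. In this norm $\partial_s-A_1$ has a right inverse bounded independently of $s_0$. It is obtained by integrating from $s_0$ on the spectral subspace with real parts below $-\delta$, and from $\infty$ on the complementary one. On the unit ball, $q(w)+\tilde R(s,w)$ has norm and Lipschitz constant tending to zero as $s_0\to\infty$. The contraction principle gives a solution with $|w|\le e^{-\delta s}$.

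So \eqref{res} has a non-zero solution on a half-line with $|z|+|z'|\le C/y$. It has finite energy. Since it converges to the equilibrium, it is a curve of weighted curvature $3$.

\medskip
2. Joining the two ends. Take $\ppm=\pm1$. Choose $W_0$ satisfying (H1)--(H3), with $W_0(-\bar p)=W_0(p)$ and
\[
W_0(1+z)=|z|^2(1+\operatorname{Re}z)\quad\text{for }|z|\le\tfrac12 .
\]
Let $r<1/4$ be a small regular value of $y\mapsto|z(y)|$, and let $y_1$ be the last time at which $|z|=r$. Restrict $z$ to $y\ge y_1-\e$, with $\e$ so small that $|z|$ is strictly decreasing on $[y_1-\e,y_1]$. The curve $1+z(y)$ tends to $\ppl$, and its mirror image $-1-\bar z(-y)$ leaves $\pmi$. Both have weighted curvature $3$ for $F_0=\sqrt{2W_0}$.

Join them to form a smooth regular curve $\gamma$, with the new piece outside the closed discs of radius $r$ about the wells, and so that the part of $\gamma$ outside these discs is embedded. The weighted curvature $\kappa_0$ of $\gamma$ equals $3$ except on a compact subarc outside the closed discs. Choose a smooth function $\psi$, supported in a thin neighborhood of that subarc, with
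\[
\psi=0\quad\text{and}\quad\nabla\psi\cdot n=\frac{\kappa_0-3}{F_0}\qquad\text{on }\gamma .
\]
The potential $W=e^{2\psi}W_0$ satisfies (H1)--(H3) and equals $W_0$ near the wells. By \eqref{kappa}, the weighted curvature of $\gamma$ for $W$ is $\kappa_0-F_0\nabla\psi\cdot n\equiv3$. So $\gamma$ is a front of speed $3$.

This potential also has a front of speed $0$, by Theorem \ref{minimizers}. By (i), it has none with speed in $(2\sqrt2,3)$.
\end{proof}

\end{document}
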